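# Phase space density limitation in laser cooling with arbitrary quantum light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without spontaneous emission, classical laser fields raise the position-momentum phase space density of $M$-level particles by at most a factor $M$. Nonclassical light has been proposed as a way to remove this limit. We show that a limit remains for any finite number of modes, whatever their state and photon number. At strong coupling, the additional gain is at most the phase space volume of the field displacements that the particle can produce. For one lossless mode coupled with strength $g$ during a time $T$, this volume is $(gT/2)^2$. The bound is asymptotically exact, also with cavity leakage, and coherent light reaches it. Fock, squeezed and entangled fields therefore bring no advantage at leading order. For a large sample, the entropy-based gain per particle returns to the limit $M$.

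---

A Hamiltonian evolution conserves the spectrum of the density matrix, so it cannot compress the full phase space of a particle [1,2]. Chanelière, Comparat and Lignier applied this principle to laser cooling [3]. For classical fields and no spontaneous emission, they showed that the position-momentum phase space density (PSD) of a thermal sample gains at most a factor $M$, the number of internal levels. They also indicated a way out. A quantized field, prepared for instance in a Fock state, has infinitely many states in which to store entropy, and their argument then sets no limit. This echoes the proposal that the laser beams themselves carry entropy away [4,5]. Bartolotta *et al.* have since shown that a strongly coupled cavity mode does record information about a particle, even at large photon numbers [6].

General theories of cooling do not settle how much such a field can do. Their bounds involve the dimension or spectrum of the refrigerant, or the work supplied [7–9]. Bounds on photon number growth [10] and on state transfer into an oscillator [11] start from a field of limited energy. To our knowledge, no sharp limit is known that holds for every state of a mode.

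In this letter, we establish such a limit. We first reduce the usual definitions of PSD to one gain factor and bound it independently of the state of the light. We then show that the bound is asymptotically attained, and apply it to many particles. The proofs are in the Supplemental Material (SM).

We denote by $A$ and $B$ the external and internal degrees of freedom. The particle is coupled to $K$ quantized modes. In the interaction picture of the free field, with $\hbar=1$,

$$
H(t)=H_{AB}(t)+i\sum_{k=1}^K\left[L_k(t)\,a_k^\dagger-L_k^\dagger(t)\,a_k\right]. \tag{1}
$$

The Hamiltonian $H_{AB}$ is arbitrary and includes kinetic energy, traps and classical lasers. The $L_k$ are bounded particle operators, for instance $L=g\,e^{-ikx}|1\rangle\langle2|$ for a running wave on the transition $1\leftrightarrow2$. No rotating wave approximation is required. The field starts in any state $\sigma$ uncorrelated with the particle.

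We also allow mode $k$ to leak at rate $\kappa_k$ and the particle to emit spontaneously. Spontaneous emission enters through a rate $\gamma$ (SM I.A), which is the linewidth for a two-level atom. The problem raised in Ref. [3] is the case $\gamma=\kappa_k=0$.

A rough estimate suggests why many photons do not help. In a Fock state with $n\gg1$, the Rabi frequency is of order $g\sqrt n$, so the particle can transfer about $gT\sqrt n$ photons in a time $T$. To lose entropy it must also forget how many it has transferred, and this requires sensing the photon number. Neighboring Rabi frequencies differ by about $g/\sqrt n$, so the resolution is about $\sqrt n/(gT)$ photons. The number of usable field states is the ratio of these two scales, $(gT)^2$, in which $n$ has cancelled. The proof does not use this estimate.

As in Ref. [3], we define a PSD from an entropy by $D=e^{-S}$. We take Rényi entropies of any order, so that $D$ ranges from the von Neumann PSD to the largest eigenvalue of the density matrix. Let $\Phi$ map the initial particle state to the final one, and let

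$$
G=\|\Phi(\mathbb 1)\|=\sup_{\|f\|=1}\sum_i\langle f|\Phi(|i\rangle\langle i|)|f\rangle ,
$$

where $\{|i\rangle\}$ is a basis of $AB$. This number counts how many initial states can be funneled into one final state. For an initial state $\rho_A\otimes\rho_B$ (SM IV),

$$
D^{\{AB\}}(T)\le G\,D^{\{AB\}}(0),\qquad D^{\{A\}}(T)\le M\,G\,D^{\{A\}}(0). \tag{2}
$$

The left-hand sides may also be computed from the populations in any basis or from the Husimi function. Classical fields give $G=1$.

Since $\dot a_k=L_k-\kappa_ka_k/2$, the particle moves the field amplitudes with a bounded velocity. Let $\mathcal W(t)\subset\mathbb C^K$ be the closed convex set of vectors $(\langle L_1(t)\rangle,\dots,\langle L_K(t)\rangle)$ over all particle states. With $\kappa=\mathrm{diag}(\kappa_k)$, the reachable displacements form the convex set

$$
\mathcal K=\left\{\int_0^T e^{-\kappa(T-t)/2}\,v(t)\,dt\ :\ v(t)\in\mathcal W(t)\right\}. \tag{3}
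$$

We measure volumes in Planck cells, $d\alpha=\prod_k d^2\alpha_k/\pi$, and write

$$
R_k=\max_{\beta\in\mathcal K}|\beta_k|,\qquad \Theta=e^{(\gamma+\sum_k\kappa_k)T}.
$$

Our main result is that, **for every field state $\sigma$ and every $H_{AB}$,**

$$
G\le\Theta\prod_{k=1}^K\big[R_k+\ln(R_k+2)+3\big]^2 . \tag{4}
$$

If all couplings are multiplied by $\lambda\to\infty$ at fixed $T$, $\gamma$ and $\kappa_k$, the set $\mathcal K$ becomes $\lambda\mathcal K$. Uniformly in $\sigma$ and $H_{AB}$, we then have

$$
G\le\Theta\,\lambda^{2K}\,\big[\mathrm{Vol}(\mathcal K)+o(1)\big]. \tag{5}
$$

The factor $\Theta$ is the familiar contraction allowed by a Lindblad equation [12]. The new point is that the infinite Hilbert space of the modes counts only for a finite volume, wherever the field lies in its phase space and however widely it is spread.

At weak coupling and without losses, we also obtain

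$$
G\le\big(1-\sqrt K\,\ell\big)^{-2},\qquad \ell=\int_0^T\Big\|\sum_kL_k^\dagger L_k\Big\|^{1/2}dt<\frac1{\sqrt K}. \tag{6}
$$

The limit $M$ of Ref. [3] is thus recovered as $gT\to0$ for all states of the light, even when the pulse area $g\sqrt n\,T$ is large.

The volume in Eq. (5) cannot be reduced. Suppose that there is no spontaneous emission. Suppose also that the $L_k$ are continuous matrix-valued functions of position and time, and that every $\mathcal W(t)$ contains a fixed ball around the origin (SM III). Then **a suitable $H_{AB}$ gives equality in Eq. (5) with the modes initially empty**, or in any coherent state. The factor $M$ in Eq. (2) is reached simultaneously, for the peak PSD of a sufficiently hot thermal sample prepared in one internal state.

For one running wave, $\mathcal W$ is the disc of radius $g/2$. The best gain of peak PSD over all controls and all states of the light is therefore

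$$
M\,\frac{g^2}{\kappa^2}\big(e^{\kappa T/2}-1\big)^2\,[1+o(1)]\qquad(g\to\infty), \tag{7}
$$

which becomes $M(gT/2)^2[1+o(1)]$ for a lossless mode. For two lossless counter-propagating modes, $\mathcal W$ is a product of two discs and the optimum is $M(gT/2)^4[1+o(1)]$.

Finally, we consider $N$ distinguishable particles that share the modes. Collective coupling has been proposed as a cooling resource [13], and Ref. [3] lists it as another possible exception. The particles may interact and become entangled. Since Eq. (4) applies to the whole sample, the one-particle von Neumann PSD of initially independent particles obeys

$$
\frac{D^{\{A\}}(T)}{D^{\{A\}}(0)}\le M\,e^{\gamma T}\prod_{k=1}^K\Big\{e^{\kappa_kT}\big[NR_k+\ln(NR_k+2)+3\big]^2\Big\}^{1/N}. \tag{8}
$$

Here $R_k$ and $\gamma$ refer to one particle. Without losses, the light absorbs a total entropy of at most about $2K\ln(NgT)$, and the right-hand side tends to $M$ as $N\to\infty$. For $K=1$, $N=10^6$ and $gT=2\times10^3$, it exceeds $M$ by less than $0.005\%$. Leakage adds only $\sum_k\kappa_kT/N$ to the entropy removed per particle, in line with the slowing of cavity cooling with atom number found numerically in Ref. [14].

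In conclusion, quantizing a finite number of modes does not remove the limitation on the PSD. It multiplies the limit $M$ by a factor fixed by the single-photon couplings and the available time, and coherent light is optimal at leading order. The attaining protocol assumes unrestricted control of the particle and is not an experimental proposal. We have not excluded a subleading advantage of nonclassical light, and we do not claim that the factor $e^{\gamma T}$ is optimal. Initial particle-field correlations and nonclassical states of a continuum of modes lie outside our analysis.

---

# Supplemental Material

## I. Particle coupled to quantized modes

### A. Master equation

With $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$, the joint state obeys

$$
\dot\rho=-i[H(t),\rho]+\sum_j\mathcal D[J_j]\rho+\sum_k\kappa_k\mathcal D[a_k]\rho . \tag{S1}
$$

We call $\mathcal E$ the evolution from $0$ to $T$. The $J_j$ act on the particle, and $\sum_jJ_j^\dagger J_j$ and $\sum_jJ_jJ_j^\dagger$ are bounded. The rate $\gamma\ge0$ is any constant such that

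$$
\sum_j[J_j,J_j^\dagger]\le\gamma\,\mathbb 1 .
$$

For a two-level atom of linewidth $\Gamma$, recoil included, this sum is $\Gamma(|1\rangle\langle1|-|2\rangle\langle2|)$, so $\gamma=\Gamma$.

The interaction picture of $H_{AB}$ conjugates $L_k$ and $J_j$ by particle unitaries. It leaves $\mathcal W(t)$, $\gamma$, $\ell$ and $G$ unchanged, so we set $H_{AB}=0$ in Secs. I and II.

Let $\hat n$ be the total photon number. We work on the space $\mathcal S$ of vectors with $\|e^{s\hat n}\varphi\|<\infty$ for all $s$, which contains the coherent states. On an $n$-photon vector, the $m$-th term of the Dyson series of $H$ has at most $n+m$ photons and norm at most $C^m\sqrt{(n+m)!/n!}\,/m!$. The series therefore converges on $\mathcal S$ and preserves it. Inequalities between unbounded operators are understood as quadratic forms on $\mathcal S$.

### B. Reachable displacements

For $u,\alpha\in\mathbb C^K$, write $(u,\alpha)=2\,\mathrm{Re}\sum_k\bar u_k\alpha_k$. Let $h_t(u)=\max_{v\in\mathcal W(t)}(u,v)$. By the definition of $\mathcal W(t)$,

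$$
\sum_k(\bar u_kL_k+u_kL_k^\dagger)\le h_t(u)\,\mathbb 1 . \tag{S2}
$$

Maximizing separately at each time in Eq. (3) gives the support function of $\mathcal K$,

$$
h(u)=\max_{\beta\in\mathcal K}(u,\beta)=\int_0^Th_t\big(e^{-\kappa(T-t)/2}u\big)\,dt .
$$

### C. Evolution of exponential field operators

We introduce the positive operators

$$
Y_u=\int d\alpha\,e^{-(u,\alpha)}|\alpha\rangle\langle\alpha|=e^{-\bar u\cdot a}\,e^{-u\cdot a^\dagger}.
$$

They satisfy

$$
[a_k,Y_u]=-u_kY_u,\qquad[a_k^\dagger,Y_u]=\bar u_kY_u,\qquad\langle z|Y_u|z\rangle=e^{|u|^2-(u,z)}
$$

for any coherent state $|z\rangle$. Each term of Eq. (S1) acts simply on $\mathbb 1\otimes Y_u$.

*Coupling.* By Eq. (S2),

$$
-i[H,\mathbb 1\otimes Y_u]=\sum_k(\bar u_kL_k+u_kL_k^\dagger)\otimes Y_u\le h_t(u)\,\mathbb 1\otimes Y_u .
$$

Apply Grönwall's inequality to $\langle\varphi_t|\mathbb 1\otimes Y_u|\varphi_t\rangle$ along a solution of the Schrödinger equation. For the propagator $U$ over any interval, this gives

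$$
U(\mathbb 1\otimes Y_u)U^\dagger\le e^{\int h_t(u)dt}\,\mathbb 1\otimes Y_u .
$$

*Spontaneous emission.* This evolution is positive, acts only on the particle, and obeys $\sum_j\mathcal D[J_j]\mathbb 1\le\gamma\mathbb 1$. In a time $\tau$, it maps $\mathbb 1\otimes Y_u$ to an operator bounded by $e^{\gamma\tau}\mathbb 1\otimes Y_u$.

*Leakage.* In a time $\tau$, the state $|\alpha\rangle$ becomes $|e^{-\kappa\tau/2}\alpha\rangle$. A change of variables shows that $Y_u$ becomes $e^{\tau\sum_k\kappa_k}\,Y_{e^{\kappa\tau/2}u}$.

All three evolutions preserve operator inequalities. We compose them in the product formula for Eq. (S1) and set $\eta=e^{-\kappa T/2}$. This yields

$$
\mathcal E(\mathbb 1\otimes Y_{\eta u})\le\Theta\,e^{h(u)}\,\mathbb 1\otimes Y_u . \tag{S3}
$$

To pass to the limit in the product formula, first replace $\mathbb 1$ on the left by a finite-rank projector and restrict the integral defining $Y_{\eta u}$ to a ball. The input is then trace class, and the product formula converges in trace norm. Monotone convergence removes both restrictions. Without losses, Eq. (S3) is just the first of the three steps.

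## II. Bound for an arbitrary field state

### A. General inequality

Let $\nu$ be any probability measure on $\mathbb C^K$, and define $w>0$ by

$$
\frac1{w(\beta)}=\int\nu(du)\,e^{(u,\beta)-h(u)-|u|^2}. \tag{S4}
$$

Averaging exponential bounds in this way is the method of mixtures of statistics [15]. We claim that

$$
G\le\Theta\int d\beta\,w(\beta). \tag{S5}
$$

Since $\Phi$ is linear in $\sigma$, it suffices to take $\sigma=|\psi\rangle\langle\psi|$. Fix a unit particle vector $f$. We resolve the *final* field state on coherent states $|z\rangle$ and evolve each of them backward:

$$
\langle f|\Phi(\mathbb 1)|f\rangle=\int dz\,\langle\psi|\omega_z|\psi\rangle,\qquad
\omega_z=\mathrm{Tr}_{AB}\,\mathcal E^\dagger\big(|f,z\rangle\langle f,z|\big)\ge0 . \tag{S6}
$$

Let $Q_z(\alpha)=\langle\alpha|\omega_z|\alpha\rangle$. The expectation value of Eq. (S3) in $|f,z\rangle$ reads

$$
\int d\alpha\,Q_z(\alpha)\,e^{(u,\,z-\eta\alpha)-h(u)-|u|^2}\le\Theta .
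$$

For $u=0$, this shows that $\omega_z$ is trace class. Averaging over $\nu$ gives

$$
\int d\alpha\,\frac{Q_z(\alpha)}{w(z-\eta\alpha)}\le\Theta . \tag{S7}
$$

We now expand $|\psi\rangle=\int d\alpha\,|\alpha\rangle\langle\alpha|\psi\rangle$. The triangle inequality, the Cauchy–Schwarz inequality and Eq. (S7) give

$$
\begin{aligned}
\langle\psi|\omega_z|\psi\rangle=\|\omega_z^{1/2}\psi\|^2
&\le\left(\int d\alpha\,\sqrt{Q_z(\alpha)}\;|\langle\alpha|\psi\rangle|\right)^2\\
&\le\Theta\int d\alpha\,|\langle\alpha|\psi\rangle|^2\,w(z-\eta\alpha).
\end{aligned}
$$

We integrate over $z$. The integral of $w(z-\eta\alpha)$ does not depend on $\alpha$, and $\int d\alpha\,|\langle\alpha|\psi\rangle|^2=1$. The state $\psi$ thus drops out, and Eq. (S5) follows.

### B. Explicit bound

We have $h(u)\le2\sum_kR_k|u_k|$. Choose for $\nu$ a product measure, so that it suffices to treat one mode of radius $R$. Put a weight $1-\epsilon$ at $u=0$ and spread a weight $\epsilon$ uniformly on the circle $|u|=1$. With $x=|\beta|$,

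$$
1/w\ge1-\epsilon+\epsilon\,e^{-2R-1}I_0(2x).
$$

Since $1-\cos\theta\le\theta$, the modified Bessel function satisfies

$$
I_0(y)=\frac1\pi\int_0^\pi e^{y\cos\theta}d\theta\ge e^y\,\frac{1-e^{-\pi y}}{\pi y}\ge\frac{e^y}{1+\pi y}.
$$

We keep the term $1-\epsilon$ for $x\le x_0$ and the Bessel term for $x>x_0$:

$$
\begin{aligned}
\int d\beta\,w&\le\frac{x_0^2}{1-\epsilon}+\frac e\epsilon\int_{x_0}^\infty2x(1+2\pi x)\,e^{-2(x-R)}dx\\
&\le\frac{x_0^2}{1-\epsilon}+\frac{2\pi e}{\epsilon}(x_0+1)^2e^{-2(x_0-R)} .
\end{aligned}
$$

The minimum over $\epsilon$ is $\big[x_0+\sqrt{2\pi e}\,(x_0+1)e^{R-x_0}\big]^2$.

Take $x_0=R+\ln(5R+10)$. The ratio $(x_0+1)/(R+2)$ decreases with $R\ge0$ and is below $1.652$ at $R=0$. The second term in the bracket is therefore below $1.37$. Since $\ln5+1.37<3$, Eq. (4) follows.

### C. Strong coupling

Let $\nu=(1-\epsilon)\delta_0+\epsilon\mu$, with $\mu$ uniform on the unit sphere of $\mathbb C^K$. For couplings $\lambda L_k$, the corresponding function $w_\lambda$ satisfies

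$$
\frac1{w_\lambda(\lambda\beta)}=1-\epsilon+\frac\epsilon e\int\mu(du)\,e^{\lambda[(u,\beta)-h(u)]}.
$$

Hence $w_\lambda\le1/(1-\epsilon)$ everywhere. If $\beta\notin\mathcal K$, convexity makes the exponent positive on an open set of directions, so $w_\lambda(\lambda\beta)\to0$.

Let $\mathcal K$ lie in the ball of radius $R$ around the origin. For $|\beta|\ge4R$ and $\lambda\ge1$, the exponent is at least $|\beta|/2$ on the cap $(u,\beta)\ge|\beta|$, whose measure depends only on $K$. Thus $w_\lambda(\lambda\beta)\le Ce^{-|\beta|/2}$ for such $\beta$. Dominated convergence gives

$$
\limsup_{\lambda\to\infty}\lambda^{-2K}\int d\beta\,w_\lambda(\beta)\le\frac{\mathrm{Vol}(\mathcal K)}{1-\epsilon}.
$$

Letting $\epsilon\to0$ proves Eq. (5).

### D. Weak coupling

Without losses, Eq. (S6) becomes

$$
\langle f|\Phi(\mathbb 1)|f\rangle=\int dz\,\big\|\langle\psi|\hat D(z)\varphi_z\rangle\big\|^2,\qquad
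\varphi_z=\hat D(z)^\dagger U^\dagger\hat D(z)|f,0\rangle .
$$

Here $\hat D(z)$ is the displacement operator, and the inner product is taken on the field only. The vector $\varphi_z$ evolves backward from the vacuum under $H$ with $a\to a+z$. This shift only adds a particle Hamiltonian [16].

Let $P_n$ project on $n$ photons, and let $y_n$ be the norm of the component with at least $n$ photons during this evolution. Only $P_nHP_{n-1}$ and its adjoint change $y_n$, so

$$
\dot y_n\le\sqrt n\,\Big\|\sum_kL_k^\dagger L_k\Big\|^{1/2}y_{n-1},\qquad y_0=1 .
$$

Iteration gives $\|P_n\varphi_z\|\le\ell^n/\sqrt{n!}$ for every $z$. Moreover,

$$
\int dz\,\|P_n\hat D(z)^\dagger\psi\|^2=\mathrm{Tr}\,P_n\le K^n .
$$

Minkowski's inequality then yields $\sqrt G\le\sum_n(\sqrt K\,\ell)^n/\sqrt{n!}$, which implies Eq. (6).

## III. Reaching the bound with coherent light

In this section, $J_j=0$ and the couplings are $\lambda L_k(\mathbf r,t)$. The matrices $L_k(\mathbf r,t)$ are bounded, continuous in $\mathbf r$, and continuous in $t$ uniformly in $\mathbf r$. Every $\mathcal W(t)$ contains the ball $|v|\le v_0$ for some $v_0>0$, and $H_{AB}(t)$ can be chosen freely. A coherent initial field differs from the vacuum by a term in $H_{AB}$ [16], so we treat the vacuum.

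### A. Reversed evolution

The adjoint of $\mathcal D[a]$ is $\mathcal D[a^\dagger]$ plus the identity map. Hence $\mathcal E^\dagger=\Theta\,\tilde{\mathcal E}$, where $\tilde{\mathcal E}$ preserves the trace. It is the evolution in the time $s=T-t$ with Hamiltonian $-H(T-s)$ and amplification $\sum_k\kappa_k\mathcal D[a_k^\dagger]$. Equation (S6) becomes

$$
\langle f|\Phi(\mathbb 1)|f\rangle=\Theta\int dz\,P(z), \tag{S8}
$$

where $P(z)$ is the probability that the reversed evolution, started from $|f,z\rangle$, leaves the field in the vacuum. Identities of this kind are known from fluctuation theorems [17].

It therefore suffices to find, for each $\delta>0$, protocols with $P(z)\to1$ uniformly on $(1-\delta)\lambda\mathcal K$.

### B. Effective couplings

The motion can serve as an infinite-dimensional register $\mathcal R$. Let $\{F_m\}$ be finitely many positive operators on $\mathcal R$ that sum to $\mathbb 1$, and let $v_m(s)\in\lambda\mathcal W(T-s)$. We show that the coupling

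$$
C(s)=\sum_mv_m(s)F_m \tag{S9}
$$

and any instantaneous unitary on $\mathcal R$ can be simulated to arbitrary accuracy at fixed $\lambda$.

Photon number moments obey bounds independent of $H_{AB}$. A photon cutoff therefore causes a uniformly small error and reduces the problem to bounded generators. By subdividing time, we may take $L_k$ and $v_m$ constant.

The set $\mathcal W$ is the closed convex hull of the points $\langle\phi|L(\mathbf r)|\phi\rangle$, with $\phi$ an internal state. After splitting the $F_m$, and up to an arbitrarily small error, we may thus assume $v_m=\lambda\langle\phi_m|L(\mathbf r_m)|\phi_m\rangle$ with distinct $\mathbf r_m$.

Let $V_m$ map $\mathcal R$ isometrically to states with internal part $\phi_m$ and position in a small ball around $\mathbf r_m$. Choose these balls disjoint. Then $V=\sum_mV_m\sqrt{F_m}$ is an isometry, and $V^\dagger\lambda LV\to C$ in norm as the balls shrink.

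Now take $H_{AB}=\Delta(\mathbb 1-VV^\dagger)$. The couplings out of the range of $V$ oscillate at frequency $\Delta$, and an integration by parts bounds their effect by $O(1/\Delta)$. This is the Zeno limit [18], in which the register sees the coupling $C$. Changing $V$, or applying a unitary to $\mathcal R$, amounts to a unitary on $AB$, since the ranges have infinite-dimensional complements. A short, strong pulse of $H_{AB}$ realizes it.

We also need a beam splitter between the modes and $K$ register oscillators $b_k$, that is, the unbounded coupling $\omega b_k$. Let $\mathcal Q$ be a cube inscribed in the ball $|v|\le\lambda v_0$, and use instead

$$
C_k=\omega\int_{\omega\xi\in\mathcal Q}d\xi\,\xi_k\,|\xi\rangle\langle\xi| .
$$

This has the form (S9), because every point of $\mathcal Q$, including the origin, is a convex combination of its vertices. For a coherent state $|\beta\rangle$ of the register,

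$$
\|(\omega b_k-C_k)|\beta\rangle\|^2\le\omega^2\int_{\omega\xi\notin\mathcal Q}d\xi\,|\xi_k|^2e^{-|\xi-\beta|^2}, \tag{S10}
$$

and the same bound holds for the adjoint operator.

The ideal beam splitter, together with the amplification, turns a product of coherent states into a Gaussian mixture of such products. Suppose that their mean amplitudes are $O(\lambda)$, their covariance is bounded, and the mean of $\omega\beta$ stays in $\mathcal Q/2$. Duhamel's formula and Eq. (S10) then bound the trace-norm error by a polynomial in $\lambda$ times $e^{-c(\lambda/\omega)^2}$, with $c>0$. This vanishes as $\lambda\to\infty$ whenever $\omega=O(\sqrt\lambda)$.

### C. Emptying the modes

The state $f$ encodes a register with all its oscillators in the vacuum and a blank counter. Fix $\delta>0$ and a small time $\tau$, independent of $\lambda$. The reversed protocol has three stages.

*Measurement, $0\le s\le\tau$.* Apply a beam splitter with $\omega=1/T$. The mean amplitudes obey

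$$
\frac{da}{ds}=-\omega b+\frac{\kappa a}{2},\qquad\frac{db}{ds}=\omega a .
$$

At $s=\tau$, they are $a=X_az$ and $b=X_bz$, with diagonal matrices $X_a=1+O(\tau)$ and $X_b=\omega\tau[1+O(\tau)]$. For small $\tau$, the mean of $\omega b$ stays in $\mathcal Q/2$ for all $z\in\lambda\mathcal K$ and all $\lambda$.

A heterodyne measurement of $b$ with result $\xi$ provides the estimate $X_b^{-1}\xi$. It equals $z$ plus a Gaussian noise whose covariance does not depend on $\lambda$ or $z$. We record only which cell contains the estimate, using finitely many cells of diameter at most $1$ that cover $\lambda\mathcal K$, and one further outcome for the rest. A unitary on $\mathcal R$ writes this outcome $m$ in the counter. In each cell that meets $(1-\delta/2)\lambda\mathcal K$, choose a point $z_m$ of the intersection.

*Displacement, $\tau\le s\le T-\tau$.* Use Eq. (S9) with the projectors of the counter. Given $m$, the field amplitude obeys $da/ds=-v_m(s)+\kappa a/2$. An initial amplitude $X_az_m$ is brought to zero if

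$$
e^{-\kappa\tau/2}X_az_m=\int_\tau^{T-\tau}e^{-\kappa s/2}\,v_m(s)\,ds . \tag{S11}
$$

The possible right-hand sides form a convex set $\lambda\mathcal K_\tau$, and $\mathcal K_\tau\to\mathcal K$ in Hausdorff distance as $\tau\to0$. Since $\mathcal K$ contains a ball around the origin, Eq. (S11) can be solved for every $z_m$ once $\tau$ is small enough. For the other outcomes, set $v_m=0$.

Let $z\in(1-\delta)\lambda\mathcal K$. With probability tending to one, the estimate lies in $(1-\delta/2)\lambda\mathcal K$. In that case, $|z-z_m|$ is at most $1$ plus the measurement noise. The amplification adds only noise of bounded covariance. The field is therefore left in a mixture of coherent states whose amplitudes remain bounded in probability as $\lambda\to\infty$, uniformly in $z$.

*Exchange.* Keep the effective coupling at zero until $s=T-T/\sqrt\lambda$, which preserves this boundedness. Then couple the modes to $K$ fresh register oscillators, with $\omega=\pi\sqrt\lambda/(2T)$, for the remaining time. The amplification during this interval vanishes as $\lambda\to\infty$. For bounded amplitudes, $\omega b=O(\sqrt\lambda)$ stays in $\mathcal Q/2$. The modes thus exchange their state with the vacuum, with an error tending to zero.

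Hence $P(z)\to1$ uniformly on $(1-\delta)\lambda\mathcal K$. Equation (S8) gives

$$
G\ge\Theta\,(1-\delta)^{2K}\lambda^{2K}\,\mathrm{Vol}(\mathcal K)\,[1-o(1)].
$$

Since $\delta$ is arbitrary, Eq. (5) is attained.

### D. Factor $M$ and thermal samples

Let the particle start in the internal state $|1\rangle$, and set $\Psi(\rho_A)=\mathrm{Tr}_B\,\Phi(\rho_A\otimes|1\rangle\langle1|)$. Fix a motional state $\chi$ and add an $M$-valued spectator label to the register.

We begin the reversed protocol with a unitary that maps each $|\chi,j\rangle$, $j=1,\dots,M$, to the blank register with label $j$. We end it with a unitary that maps the whole register into the subspace with internal state $|1\rangle$. Each $j$ then contributes the integral (S8), so

$$
\langle\chi|\Psi(\mathbb 1)|\chi\rangle\ge M\,\Theta\,\lambda^{2K}\,\mathrm{Vol}(\mathcal K)\,[1-o(1)].
$$

For a thermal state in a harmonic trap, $\rho_A/\|\rho_A\|$ increases to $\mathbb 1$ as the temperature grows. By monotone convergence, $\langle\chi|\Psi(\rho_A)|\chi\rangle/\|\rho_A\|$ tends to $\langle\chi|\Psi(\mathbb 1)|\chi\rangle$. Hot thermal samples therefore approach this gain of peak PSD. Choosing a coherent state for $\chi$ gives the same conclusion for the Husimi maximum.

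For one running wave, $\mathcal K$ is a disc of radius $(g/\kappa)(1-e^{-\kappa T/2})$, and Eq. (7) follows.

## IV. Relation between $G$ and the PSD

### A. Spectral and informational PSD

For a distribution $p$, define $D_q[p]=(\int p^q)^{1/(q-1)}$, with the usual limits at $q=1$ and $q=\infty$. Let $\rho(0)=\sum_jr_j|j\rangle\langle j|$, and let $\{|x\rangle\}$ be unit vectors that resolve the identity. They may be eigenvectors of $\rho(T)$, any other basis, or coherent states.

The final populations are $p(x)=\sum_j\Pi(x,j)\,r_j$, where $\Pi(x,j)=\langle x|\Phi(|j\rangle\langle j|)|x\rangle$ satisfies

$$
\int dx\,\Pi(x,j)=1,\qquad\sum_j\Pi(x,j)\le G .
$$

For a convex function $F$ with $F(0)=0$, Jensen's inequality gives

$$
\int dx\,F\big(p(x)/G\big)\le\frac1G\sum_jF(r_j).
$$

We take $F(y)=y^q$ for $q>1$, $F(y)=-y^q$ for $q<1$, and $F(y)=y\ln y$ for $q=1$. In every case $D_q[p]\le G\,D_q[r]$, and the case $q=\infty$ is immediate. For a thermal state in a harmonic trap, the $r_j$ are the energy populations, and $\max_jr_j$ is also the Husimi maximum.

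The maximum of the Wigner function is not covered, and it obeys no such bound. A unitary that moves the populated trap levels into even-parity states brings it arbitrarily close to its absolute ceiling, without any quantized field.

### B. Internal states

The motional map $\Psi(\rho_A)=\mathrm{Tr}_B\,\Phi(\rho_A\otimes\rho_B)$ satisfies

$$
\langle\chi|\Psi(\mathbb 1)|\chi\rangle=\sum_{j=1}^M\langle\chi,j|\Phi(\mathbb 1\otimes\rho_B)|\chi,j\rangle\le MG .
$$

Applying Sec. IV.A to $\Psi$ completes the proof of Eq. (2).

### C. Many particles

We regard the $N$ particles as one system with $M^N$ internal states and couplings $\sum_iL_k^{(i)}$. Their interactions belong to $H_{AB}$. The radii are at most $NR_k$. The rate $\gamma$ becomes $N\gamma$, even for collective emission, because operators of different particles commute in $\sum_j[J_j,J_j^\dagger]$. Let $G_N$ be the corresponding bound (4).

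Start from the motional state $\rho_A^{\otimes N}$, uncorrelated with the internal states, and let $\bar\rho_A(T)$ be the average final one-particle state. Concavity and subadditivity of the von Neumann entropy, followed by Eq. (2), give

$$
N\,S\big(\bar\rho_A(T)\big)\ge S\big(\rho_{A_1\cdots A_N}(T)\big)\ge N\,S(\rho_A)-N\ln M-\ln G_N .
$$

Dividing by $N$ and exponentiating yields Eq. (8).

## References

[1] W. Ketterle and D. E. Pritchard, Phys. Rev. A **46**, 4051 (1992).

[2] A. Bartana, R. Kosloff and D. J. Tannor, J. Chem. Phys. **106**, 1435 (1997).

[3] T. Chanelière, D. Comparat and H. Lignier, *Phase space density limitation in laser cooling without spontaneous emission*, arXiv:1806.06906.

[4] H. Metcalf, Phys. Rev. A **77**, 061401 (2008).

[5] C. Corder, B. Arnold and H. Metcalf, Phys. Rev. Lett. **114**, 043002 (2015).

[6] J. P. Bartolotta *et al.*, *Entropy transfer from a quantum particle to a classical coherent light field*, arXiv:2105.03780.

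[7] A. E. Allahverdyan, K. V. Hovhannisyan, D. Janzing and G. Mahler, *Thermodynamic limits of dynamic cooling*, arXiv:1107.1044.

[8] L. Masanes and J. Oppenheim, *A derivation (and quantification) of the third law of thermodynamics*, arXiv:1412.3828.

[9] P. Taranto *et al.*, *Landauer vs. Nernst: What is the true cost of cooling a quantum system?*, arXiv:2106.05151.

[10] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill and Y. Su, Quantum **6**, 816 (2022).

[11] *The resource cost of qubit-to-oscillator state transfer in hybrid quantum processors*, arXiv:2612.37973.

[12] F. Benatti and H. Narnhofer, Lett. Math. Phys. **15**, 325 (1988); S. Das, S. Khatri, G. Siopsis and M. M. Wilde, arXiv:1707.06584.

[13] A. Beige, P. L. Knight and G. Vitiello, *Cooling many particles at once*, arXiv:quant-ph/0404160.

[14] P. Horak and H. Ritsch, *Scaling properties of cavity-enhanced atom cooling*, arXiv:quant-ph/0103141.

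[15] H. Robbins, Ann. Math. Statist. **41**, 1397 (1970).

[16] B. R. Mollow, Phys. Rev. A **12**, 1919 (1975).

[17] T. Sagawa and M. Ueda, Phys. Rev. Lett. **104**, 090602 (2010); T. Albash, D. A. Lidar, M. Marvian and P. Zanardi, Phys. Rev. E **88**, 032146 (2013).

[18] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).
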